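\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}

\title{An Elementary Approach to the Master Equation\\ of Bitcoin Mining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof of the theorem of Bertucci, Bertucci, Lasry and Lions on the well-posedness of the master equation of Bitcoin mining. The square of the drift of the hashrate solves a scalar Cauchy problem posed at the stationary state, which is known in advance. Peano's theorem gives existence. One elementary comparison gives uniqueness, monotonicity, the Lipschitz bound and $C^1$ regularity. We also show that the conditions at zero and at infinity are both needed for uniqueness.
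\end{abstract}

\section{Introduction}

The security of a Proof-of-Work blockchain rests on the computing power, or hashrate, that miners choose to install. Bertucci, Bertucci, Lasry and Lions \cite{BBLL} model this choice as a mean field game (MFG) whose equilibrium is described by a master equation on the half line. Their main result, Theorem 3.1, is that this equation has a unique Lipschitz solution, which is decreasing, nonnegative at zero and nonpositive at infinity.

This note makes two contributions. The first is a proof of that theorem which uses only calculus and Peano's existence theorem. The second is a clarification of its statement. The uniqueness proof in \cite{BBLL} compares solutions that have the stated behavior at zero and at infinity. We prove uniqueness in a class containing all of these, and we show that uniqueness among \emph{all} Lipschitz solutions is false.

The difficulty of the equation is that the coefficient of the derivative, which is the drift of the hashrate, vanishes at the stationary state. We take the square of this drift as the unknown. The equation then has a continuous right-hand side on each side of the stationary state, so it can be solved outward from that point. In the outward direction the nonlinearity is dissipative, and comparison with one explicit family of functions gives the estimates on the derivative.

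The closest earlier work is \cite{BBLL} itself, which uses the monotonicity methods of Lasry and Lions \cite{LL,Lions}. There, uniqueness and monotonicity come from a maximum principle in doubled variables, and a second maximum principle bounds the derivative of smooth solutions. Neither is detailed, and existence and boundary behavior are referred to classical theory. Bertucci \cite{B} develops this method for finite state spaces, where solutions are obtained by degenerate elliptic regularization and a passage to the limit. Our proof has no doubling of variables, differentiated equation or approximate problem.

The tools used here come from the theory of ordinary differential equations and are not new. Squaring the unknown and comparing with explicit barriers is standard in the study of travelling waves. See in particular Engui\c{c}a, Gavioli and Sanchez \cite{EGS}, whose equations include $y'=2(c\sqrt y-f(u))$. Uniqueness from a one-sided monotonicity condition is classical as well \cite[Chapter III]{H}. Viewing an investment equilibrium as a planner's optimum or as a saddle path is a tradition in economics, see Lucas and Prescott \cite{LP} and Rockafellar \cite{R}. What we add is the reduction of the mining equation to this setting, and the two-sided estimate (\ref{key}) that yields the regularity and monotonicity at once.

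Section \ref{model} recalls the model. Section \ref{analysis} proves the theorem and examines its side conditions. Section \ref{comments} compares the proof with other routes, and Section \ref{conclusion} closes the note.

\section{The model}
\label{model}

In \cite{BBLL} the state $K\ge0$ is the hashrate adjusted for technological progress, and $U(K)$ is the value of one unit of it. There are five positive parameters: the discount rate $r$, the rate of progress $\delta$, the responsiveness of investment $\lambda$, the cost of electricity $c$, and the size of a machine $\epsilon$. We write
\[
\rho=r+\delta,\qquad f(K)=\frac1{K+\epsilon}-c .
\]
The hashrate and the value are linked by
\begin{equation}\label{dyn}
\dot K_t=-\delta K_t+\lambda U(K_t),\qquad
U(K_0)=\int_0^\infty e^{-\rho t}f(K_t)\,dt ,
\end{equation}
and the corresponding master equation is
\begin{equation}\label{me}
0=-\rho U+(-\delta K+\lambda U)U'+f\quad\text{in }[0,\infty).
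\end{equation}
The parameter $\epsilon$ is taken small in \cite{BBLL}, so that $c\epsilon<1$. We assume only $c\epsilon\le1$.

By a \emph{solution} we mean a locally Lipschitz function on $[0,\infty)$ that satisfies (\ref{me}) almost everywhere. The solution we construct is classical, so this weak definition only strengthens the uniqueness statement.

\section{Analysis of the master equation}
\label{analysis}

\subsection{Existence and uniqueness of the equilibrium}

\begin{theorem}\label{main}
Equation (\ref{me}) has exactly one solution $U$ that is bounded from above and satisfies $U(0)\ge0$. This solution is $C^1$, satisfies (\ref{me}) at every point, and
\[
-\frac1{(r+2\delta)\epsilon^2}<U'<0\quad\text{on }[0,\infty),
\qquad \lim_{K\to\infty}U(K)=-\frac c{r+\delta}.
\]
\end{theorem}

\begin{remark}
A continuous function with $\lim_{K\to\infty}U(K)\le0$ is bounded from above. Hence there is a unique Lipschitz solution with $U(0)\ge0$ and $\lim_{K\to\infty}U(K)\le0$, and it is decreasing. This is Theorem 3.1 of \cite{BBLL}.
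\end{remark}

We quote one result, the global form of Peano's theorem \cite[Chapters II and III]{H}. Let $J$ be an interval and let $F:J\times\mathbb R\to\mathbb R$ be continuous, with $|F(K,w)|\le C(K)(1+|w|)$ for a continuous function $C$. Then every Cauchy problem for $w'=F(K,w)$ has a $C^1$ solution on all of $J$.

\begin{proof}
Set
\[
b=\lambda U-\delta K,\qquad g=\rho\delta K-\lambda f .
\]
Multiplying (\ref{me}) by $\lambda$ shows that it is equivalent to
\begin{equation}\label{drift}
bb'=rb+g .
\end{equation}
We have $g(0)\le0$ and $g'=\rho\delta+\lambda(K+\epsilon)^{-2}>\rho\delta$. So $g$ has a single zero $K_*\ge0$, and it has the sign of $K-K_*$. Writing $x_+=\max(x,0)$, we shall use the following observation.

\begin{quote}
$(*)$ \emph{Let $h$ be $C^1$ on an interval containing $K_*$. If $h(K_*)=0$ and $gh'\le0$ wherever $h>0$, then $h\le0$ on that interval.}
\end{quote}
Indeed, $(h_+)^2$ has derivative $2h_+h'$, which is nonnegative to the left of $K_*$ and nonpositive to the right. So $(h_+)^2$ is largest at $K_*$, where it vanishes.

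\medskip\noindent\emph{Uniqueness.}
Let $U$ be a solution bounded from above with $U(0)\ge0$. The locally Lipschitz function $w=b^2$ satisfies $w'=2(rb+g)$ almost everywhere. The right-hand side is continuous, so $w$ is $C^1$ and the identity holds everywhere. If $b(x)=0$, then $w(K)=O(|K-x|^2)$, so $w'(x)=0$ and $g(x)=0$. Thus $b$ can vanish only at $K_*$. Since $b(0)\ge0$ and $b\to-\infty$, it does vanish there, and it is positive on $[0,K_*)$ and negative on $(K_*,\infty)$. Therefore $b=-\sgn(g)\sqrt w$ and
\begin{equation}\label{cauchy}
w'=2g-2r\sgn(g)\sqrt{w_+},\qquad w(K_*)=0 .
\end{equation}
If $w_1$ and $w_2$ come from two such solutions, then
\[
g\,(w_1-w_2)'=-2r|g|\,(\sqrt{w_1}-\sqrt{w_2})\le0\quad\text{wherever }w_1>w_2 .
\]
By $(*)$ and symmetry, $w_1=w_2$. So the two solutions coincide.

\medskip\noindent\emph{Existence.}
Starting from $w(K_*)=0$, use Peano's theorem to solve $w'=2g-2r\sqrt{w_+}$ on $[K_*,\infty)$ and $w'=2g+2r\sqrt{w_+}$ on $[0,K_*]$. Both pieces have zero derivative at $K_*$, so together they form a $C^1$ solution of (\ref{cauchy}).

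Let $P(K)$ be the positive root of $P^2-rP=g'(K)$. It is continuous in $K$, and
\begin{equation}\label{P}
(P-\rho)(P+\delta)=\frac{\lambda}{(K+\epsilon)^2},\qquad\text{so}\qquad
0<P-\rho<\frac{\lambda}{(r+2\delta)\epsilon^2}.
\end{equation}
For a constant $p>0$, the function $h=w-g^2/p^2$ vanishes at $K_*$ and satisfies
\[
gh'=\frac{2g^2}{p^2}\,\big(p^2-rp-g'\big)-2r|g|\Big(\sqrt{w_+}-\frac{|g|}p\Big).
\]
The first bracket has the sign of $p-P$. The second is nonnegative where $h>0$ and nonpositive where $h<0$. Fix $K\ne K_*$ and let $I$ be the closed segment with endpoints $K$ and $K_*$. Apply $(*)$ on $I$ to $h$ with $p=\min_IP$, and to $-h$ with $p=\max_IP$. This gives $w(K)>0$ and
\begin{equation}\label{key}
\min_I P\ \le\ \frac{|g(K)|}{\sqrt{w(K)}}\ \le\ \max_I P .
\end{equation}

Now define the continuous functions $b=-\sgn(g)\sqrt w$ and $U=(b+\delta K)/\lambda$. Away from $K_*$ they are $C^1$, and (\ref{cauchy}) is exactly (\ref{drift}). Hence
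\[
\lambda U'=\rho+\frac gb=\rho-\frac{|g|}{\sqrt w}\qquad(K\neq K_*).
\]
By (\ref{key}), this tends to $\rho-P(K_*)$ as $K\to K_*$. So $U$ is $C^1$ and solves (\ref{me}) everywhere. The bounds on $U'$ follow from (\ref{key}) and (\ref{P}). In particular $U$ is bounded from above, and $U(0)=\sqrt{w(0)}/\lambda\ge0$.

\medskip\noindent\emph{Behavior at infinity.}
For $K>K_*$ both $b$ and $U'$ are negative, so $\rho U=f+bU'>-c$. Thus $U$ decreases to a finite limit $\ell$, and $b=O(K)$. The mean value theorem gives $x_n\in(n,2n)$ with $nU'(x_n)=U(2n)-U(n)\to0$. Then $b(x_n)U'(x_n)\to0$, and (\ref{me}) at $x_n$ yields $\rho\ell=-c$.
\end{proof}

\begin{remark}
$U$ is also the only nonincreasing solution. Such a solution is bounded from above. If it were negative at $0$, then $b$ and $\rho U-f$ would both be negative near $0$. Its derivative $(\rho U-f)/b$ would then be positive almost everywhere near $0$, which is impossible.
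\end{remark}

\begin{remark}
The assumption $c\epsilon\le1$ is necessary. Otherwise $g$ has no zero, and the uniqueness step shows that no solution bounded from above satisfies $U(0)\ge0$.
\end{remark}

The convergence of the hashrate \cite[Proposition 3.1]{BBLL} follows at once, as does the interpretation of $U$ as a value function.

\begin{proposition}
Let $U$ be given by Theorem \ref{main}. For every $K_0\ge0$, the differential equation in (\ref{dyn}) has a unique solution on $[0,\infty)$. It satisfies $|K_t-K_*|\le e^{-\delta t}|K_0-K_*|$, and the integral formula in (\ref{dyn}) holds.
\end{proposition}

\begin{proof}
The drift $b$ is Lipschitz, vanishes at $K_*$ and satisfies $b'\le-\delta$. So the trajectory is unique and stays between $K_0$ and $K_*$, and $\frac d{dt}(K_t-K_*)^2\le-2\delta(K_t-K_*)^2$. By (\ref{me}), the derivative of $e^{-\rho t}U(K_t)$ is $-e^{-\rho t}f(K_t)$. Integrating over $[0,\infty)$ gives the formula.
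\end{proof}

\subsection{Analysis of the conditions at zero and at infinity}

The next result is not used above. It shows that neither side condition can be removed from the uniqueness statement.

\begin{proposition}
Equation (\ref{me}) has infinitely many globally Lipschitz $C^1$ solutions with $U(0)>0$, and infinitely many with $\lim_{K\to\infty}U(K)<0$.
\end{proposition}

\begin{proof}
Take any $b_0>|g(0)|/r$, set $\kappa=r-|g(0)|/b_0>0$, and solve $b'=r+g/b$ with $b(0)=b_0$. Wherever $b\ge b_0$ we have $b'\ge\kappa$, so $b\ge b_0+\kappa K$ as long as the solution exists. Since $g$ is Lipschitz, $g/b$ is bounded. The solution is therefore global and Lipschitz, and the corresponding $U$ has $U(0)=b_0/\lambda>0$.

For the second family, let $\eta=c/(2\rho)$. In the region $\{K\ge0,\ U\le-\eta\}$, equation (\ref{me}) reads
\[
U'=\frac{f-\rho U}{\delta K-\lambda U}.
\]
The right-hand side is bounded in absolute value by $C=\rho/\lambda+\|f\|_\infty/(\lambda\eta)$, and it is negative when $U=-\eta$ and $K\ge2/c$. Start from any $U(0)<-\eta-2C/c$. The solution cannot reach $-\eta$ on $[0,2/c]$ because $|U'|\le C$. It cannot do so later, because $U'$ would be negative at the first contact. So it is global, Lipschitz and below $-\eta$. Finally, $f-\rho U$ has derivative $f'<0$ at each of its zeros, so it vanishes at most once. Hence $U$ is eventually monotone, and its limit is at most $-\eta$.
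\end{proof}

\section{Comments on the proof and comparison with other approaches}
\label{comments}

Besides the monotonicity method, there are two classical routes to Theorem \ref{main}.

One is the planner's problem. As noted in \cite[Section 5]{BBLL}, $U$ is the derivative of the solution of a Hamilton--Jacobi--Bellman equation with a state constraint. This route requires solving a control problem and then proving that its value function has a Lipschitz derivative. It also requires a separate uniqueness argument, or an identification of each solution of (\ref{me}) with that derivative.

The other is the phase plane. The graph of $b$ is the stable manifold of the saddle $(K_*,0)$ for the system $\dot K=b$, $\dot b=rb+g(K)$, whose eigenvalues are $P(K_*)$ and $r-P(K_*)$. The stable manifold theorem gives a local arc. One must still extend it to a graph over the half line, bound its slope, and exclude the other solutions. In our proof the local theorem is not needed: the Cauchy problem (\ref{cauchy}) is global from the start, and (\ref{key}) controls the slope both at the saddle and away from it.

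The simplification uses the fact that (\ref{me}) is a scalar first-order equation. It makes no claim on the stochastic and two-population models of \cite[Section 4]{BBLL}, for which the monotonicity method is designed.

\section{Conclusion}
\label{conclusion}

The master equation of Bitcoin mining, together with its conditions at zero and at infinity, is equivalent to the Cauchy problem (\ref{cauchy}) for the squared drift. Solving this problem outward from the stationary state proves the main theorem of \cite{BBLL} in full. It also gives strict monotonicity, $C^1$ regularity and the exact limit of the value function.

\end{document}
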